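\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,booktabs,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Cc}{\mathcal C}
\newcommand{\E}{\mathbb E}

\title{Local Search with Correlated Randomness: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the random tape of an algorithm has a law $\nu$ known only to
satisfy $\nu[w]\le DP[w]^s$ for all prefixes $w$, where $P$ is a product law.
Xu determined how the local walk for SAT behaves on such a tape when some
assignment satisfies a majority of the literals in each clause. Below a
threshold $s_*$ the walk can be kept running forever. From $s_*$ on, its
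worst-case running time has order $\min\{L^3,L/(s-s_*)\}$, where
$L=h+\log D+1$ and $h$ is the initial distance to that assignment.

We give a short elementary proof of this theorem at full strength, using one
change of measure and one cosine martingale. The original lower bound tracks
the moving front of a nonlinear recursion and extracts a source by
max-flow/min-cut. We write the source down: it repeats one symbol, then emits
uniform symbols, then holds the walk in a fixed interval. The construction also
reduces the hard instances to $O(L)$ variables for every $D$. Separately, we
reprove Xu's optimal scheduling rule, replacing its exchange argument by a
convexity property of products of linear polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}
How can a weak random source slow a linear-time search to cubic time, and do so
with probability one? Xu \cite{xu} proved that this happens to the standard
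local walk for SAT, at exactly one source strength, and that nothing worse
happens there. The proof shows that a delaying source exists by estimating the
value of a dynamic program. This paper shows that a very plain source suffices,
and that checking it amounts to multiplying three numbers.

\paragraph{The source model.}
The algorithm takes all its random choices from one tape. A source is
admissible if it gives each prefix $w$ probability at most $DP[w]^s$, where $P$
has independent symbols, $0<s\le1$, and $D\ge1$. Call $\nu[w]/P[w]^s$ the
\emph{ratio} of $w$. The source must keep the ratio at most $D$ along every
tape.

\paragraph{Local SAT search.}
The walk picks a violated clause of a $k$-CNF and lets the next symbol decide
which of its variables to flip. We assume that some assignment makes at least
$r>k/2$ literals true in each clause. We take the main theorem of \cite{xu} to
be its description of this walk: the upper bounds, the sharp threshold, and the
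matching delay. It is stated here as Theorem~\ref{thm:main}, with two
refinements in Theorems~\ref{thm:prescribed} and~\ref{thm:profile}. Together
these contain every assertion of Theorems~4.1--4.3 and Corollary~4.4 of
\cite{xu}, with the same uniformity in all parameters.

\paragraph{Approach.}
We compare the source with the law under which the distance to the solution is
bounded by a simple symmetric random walk $S_t$. The martingale
$\cos(\theta S_t)/\cos^t\theta$ then does two jobs. Stopped, it bounds the
probability of staying in an interval, which gives the upper bounds. Used as a
density, it produces a source that does stay within distance $m$ of its
starting point. At the threshold, running this source for $m^3$ steps raises
the ratio by only $e^{O(m)}$. A run of $O(m)$ uniform symbols pays that whole
cost in advance, and it moves the walk by at most its own length. So a delay of
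$m^3$ needs only $O(m)$ room.

\paragraph{What is technically new.}
The statements are Xu's, apart from the smaller instance size in
Theorem~\ref{thm:main}(iii) and the explicit range of $s$ in
Theorem~\ref{thm:prescribed}. The contribution is in the proofs. The delay
bound of \cite{xu} rests on its plateau lemma (Lemma~C.3 there). That lemma
builds a family of profiles from a transcendental equation, differentiates them
in their parameter, and bounds the speed of the resulting front. Max-flow/min-cut
then supplies the source. A second estimate handles $D$, and a second boundary
profile handles a prescribed number of variables. Paying in advance removes all
of these steps. The matrix comparisons and eigenvalue estimates of the upper
bound disappear as well.

The scheduling theorem of \cite{xu} is independent of the SAT theorem, and we
shorten its proof too. We encode a set of completed tasks by a polynomial, so
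that every possible attempt becomes multiplication by the same linear factor.
No two actions then need to be compared. We do not revisit the results of
\cite{xu} on restarts and noisy search.

\paragraph{Related work.}
The walk comes from Papadimitriou \cite{pap} and Sch\"oning \cite{sch}.
Austrin, Guruswami, and H{\aa}stad \cite{agh} analyzed it under the majority
promise with independent symbols. Our tools are classical, and our initial
uniform run parallels a step of Fang and Zeitouni \cite{fz} for branching random
walks. The convexity property used for scheduling is a form of Cumani's
decomposition of phase-type distributions \cite{cumani}.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model. Sections~\ref{sec:sat}
and~\ref{sec:sched} state the results and explain why they hold, and
Section~\ref{sec:end} concludes. Appendix~\ref{app:related} traces the
ingredients to their origins, and the later appendices give the proofs. The
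whole proof of the main theorem is in
Appendices~\ref{app:tilt}--\ref{app:source}. No result of \cite{xu} is assumed.

\section{Sources and prefix covers}\label{sec:model}
\paragraph{Tapes and sources.}
We keep the notation of \cite{xu}. Let $\pi$ be a distribution of full support
on a finite alphabet $\mathcal A$, and let $P=\pi^{\mathbb N}$. For a word $w$,
write $[w]$ for the set of tapes beginning with $w$ and $\nu[w]$ for its
probability under $\nu$. For $0<s\le1$ and $D\ge1$, the admissible sources are
the probability laws in
\[
 \Qc_{s,D}=\{\nu:\ \nu[w]\le DP[w]^s\text{ for all words }w\}.
\]

\paragraph{Selectors and termination.}
Each step reads one symbol. A \emph{selector} chooses the action for that step
as a deterministic function of the symbols already read. The number of steps
until termination is $\tau$, and a word is \emph{live} if the algorithm is still
running after reading it.

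\paragraph{Covers.}
For a closed set $E$ of tapes, let $\Cc_s(E)$ be the infimum of
$\sum_{w\in\mathcal B}P[w]^s$ over finite prefix-free sets $\mathcal B$ of words
whose cylinders cover $E$. The following identity
\cite[Theorem~2.1]{xu} is a form of Frostman's lemma on trees
\cite[Section~3.1]{bp}. We need it for scheduling and prove it in
Appendix~\ref{app:capacity}. None of the SAT estimates uses it.

\begin{theorem}[Capacity identity]\label{thm:capacity}
For closed $E$, we have $\max_{\nu\in\Qc_{s,D}}\nu(E)=\min\{1,D\Cc_s(E)\}$. If
$E$ is determined by the first $T$ symbols, some optimal cover has no word
longer than $T$. If closed sets $E_T$ decrease to $E$, their maxima decrease to
that of $E$.
\end{theorem}

\section{Local SAT search: the threshold and the delay from one source}
\label{sec:sat}
\paragraph{The promise and the walk.}
Fix integers $k/2<r<k$, and let $P$ be uniform on the alphabet $[k]$. Each
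clause is an ordered list of $k$ literals on distinct variables. A \emph{strong
witness} is an assignment $x^*$ making at least $r$ literals true in each
clause. In one step the selector names a violated clause, and the next symbol
gives the position of the variable to flip. The walk stops at any satisfying
assignment. Let $h$ be the Hamming distance from the initial assignment to
$x^*$, and put
\begin{gather*}
 \lambda=\sqrt{r/(k-r)}>1,\qquad
 s_*=\log_k\bigl(2\sqrt{r(k-r)}\bigr)\in(0,1),\qquad
 s_1=(1+s_*)/2,\\
 \delta=s-s_*,\qquad L=h+\log D+1,\qquad
 \Psi_s(x)=\min\{x^3,x/\delta\}\quad(\delta\ge0),
\end{gather*}
with $x/0=\infty$. The positive constants $c,C$, and those implicit in $O$,
$\Theta$, and $\asymp$, depend only on $k$ and $r$.

The hard instances are those of \cite{xu}. For $n>k$, the formula $\Phi_n$ on
$n$ variables consists of all clauses having $r$ positive literals followed by
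$k-r$ negative ones. Its only strong witness is the all-one assignment
(Appendix~\ref{app:source}).

\begin{theorem}[Sharp threshold and matching delay]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $s\in[s_*,1]$ and $D\ge1$. For every formula with a strong witness,
every initial assignment and selector, every $\nu\in\Qc_{s,D}$, and every
integer $T\ge0$,
\[
 \nu\{\tau>T\}\le
 \min\{1,\;3D\lambda^he^{-cT^{1/3}},\;D\lambda^hk^{-\delta T}\},
 \qquad \E_\nu\tau\le C\Psi_s(L).
\]
\item Let $0<s<s_*$. There are a formula $\Phi_n$, an initial assignment, and
one source in $\Qc_{s,1}$ under which, almost surely, $\tau=\infty$ for all
selectors.
\item Let $s\in[s_*,1]$ and $D\ge1$, and let $h\ge r$ be an integer. There are a
formula $\Phi_n$ with $n=O(L)$, an unsatisfying initial assignment at distance
$h$, and one source in $\Qc_{s,D}$ under which, almost surely,
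$\tau\ge c\Psi_s(L)$ for all selectors.
\end{enumerate}
\end{theorem}

The three parts are Theorems~4.1, 4.2(i), and~4.3 of \cite{xu}. The last of
these asserts $n=O(\Psi_s(L))$, which follows because $L\le\Psi_s(L)$.

\paragraph{Why one source gives both lower bounds.}
On $\Phi_n$ the tape alone determines the distance to the witness. The source
has three independent phases. Here $m$ is a scale to be chosen, $B$ is a large
constant, and $s\le s_1$.
\begin{center}
\begin{tabular}{llll}
\toprule
Phase & Output & Change in distance & Factor in the ratio\\
\midrule
Climb & $u=\lfloor\log_kD\rfloor$ copies of $k$ & $+u$ & at most $D$\\
Bank & $Bm$ uniform symbols & within $\pm Bm$ & at most $(e\lambda)^{-m}$\\
Hold & $t$ steps of a confined walk & within $\pm m$ &
 at most $\lambda^me^{\kappa t}$\\
\bottomrule
\end{tabular}
\end{center}
The cost per step of holding is $\kappa=\delta\log k+3/m^2$. The product of the
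last column is at most $D$ as long as $\kappa t\le m$. Below the threshold, a
large $m$ makes $\kappa\le0$, and the hold never has to end. From the threshold
on, the hold lasts about $m/\kappa\asymp\Psi_s(m)$ steps, and after the climb
there is room for $m\asymp L$.

\paragraph{Two refinements.}
Small changes to the bank give the remaining statements, Corollary~4.4 and
Theorem~4.2(ii) of \cite{xu}. For the first we make the bank drift toward the
witness. For the second we omit the bank and use the source only with a small
probability.

\begin{theorem}[Delay with a prescribed number of variables]
\label{thm:prescribed}
There is $h_0=h_0(k,r)$ such that the following holds for $s\in[s_*,s_1]$ and
$h_0\le h\le n-h_0$. Start the walk on $\Phi_n$ at distance $h$. Under one source
in $\Qc_{s,1}$, almost surely $\tau>c\Psi_s(h)$ for all selectors. In particular,
let $n\ge2h_0$ and $h=\lfloor n/2\rfloor$. For every selector, the worst expected
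time over $\Qc_{s_*,D}$ is $\Theta_{k,r,D}(n^3)$, while $\E_P\tau=\Theta(n)$.
\end{theorem}

\begin{theorem}[Survival profile]\label{thm:profile}
Start the walk on $\Phi_n$ at distance $r$, and put $N=n-k+2\ge3$. For all
$s\in[s_*,1]$ and $T\ge1$,
\[
 \max_{\nu\in\Qc_{s,1}}\nu\{\tau>T\}
 =\exp\bigl[-\Theta(T^{1/3}+\delta T+T/N^2)\bigr].
\]
At $s=s_*$, let $F_t$ be the least cost of covering $\{\tau>T\}$ by words of
length exactly $t$. If $1\le T\le N-2$, then $\inf_tF_t=\Theta((T+1)^{-3/2})$.
\end{theorem}

\section{Scheduling retry tasks: the optimal order by convexity}
\label{sec:sched}
\paragraph{The model.}
Return to a general $\pi$. There are $n\ge1$ tasks with nonempty success sets
$B_i\subseteq\mathcal A$. In one step the selector names an unfinished task $i$,
which is completed if the next symbol belongs to $B_i$. The process ends when
no task remains. Put $W=\sum_{a}\pi(a)^s$ and $w_i=\sum_{a\in B_i}\pi(a)^s$, and
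number the tasks so that $w_1\le\dots\le w_n$. Define $v_t(n+1)=0$ and, for
$1\le j\le n$,
\begin{equation}\label{eq:v}
 v_0(j)=1,\qquad v_{t+1}(j)=\min\{1,(W-w_j)v_t(j)+w_jv_t(j+1)\}.
\end{equation}
The \emph{power sum} $\widetilde Z_T(\alpha)$ adds $P[z]^\alpha$ over the live
words $z$ of length $T$. The power sum $Z_T(\alpha)$ does so over the words of
length $T$ whose proper prefixes are live.

\begin{theorem}[Optimal priority]\label{thm:priority}
For all $0<s\le1$, $D\ge1$, and $T\ge0$, every selector satisfies
\[
 \max_{\nu\in\Qc_{s,D}}\nu\{\tau>T\}\ge\min\{1,Dv_T(1)\},
\]
with equality for the selector that serves the tasks in the order $1,\dots,n$.
The law of $\tau$ under $P$, and both power sums for every $\alpha>0$, do not
depend on the selector.
\end{theorem}

This is Theorem~3.1 of \cite{xu}. Given the sorted weights, \eqref{eq:v}
evaluates the optimum with $O(nT)$ operations and $O(n)$ memory.

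\paragraph{Why no exchange is needed.}
Represent a set $I$ of completed tasks by $\prod_{i\in I}(1+x/w_i)$. Whichever
task is attempted, the weighted sum over the outcomes is this polynomial times
$W+x$. Moreover, each such polynomial is a convex combination of those met by
the sorted order. The values of the sorted order therefore extend linearly to
all sets $I$. Since $y\mapsto\min\{1,y\}$ is concave, the extension is a lower
bound for every selector.

\section{Conclusion and further questions}\label{sec:end}
The cubic delay is a budget of order $L$ spent at a rate of order $L^{-2}$. A
margin $\delta$ adds a multiple of $\delta$ to the rate. This one calculation
accounts for the threshold, the cubic bound, and the crossover to $L/\delta$.

Like the proof in \cite{xu}, ours determines the delay only up to constant
factors. For branching random walks the corresponding sharp constant comes from
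an interval whose width varies with time \cite{fz}. Is there an equally explicit
source that attains the best constant here?

\appendix
\section{Detailed related work}\label{app:related}
The model, the theorems, and the formulas $\Phi_n$ are due to Xu \cite{xu}, and
several of our ingredients occur there in other roles. Our upper bound keeps
Xu's division of runs into those that reach a distant level and those that do
not. The picture of saving randomness and spending it later is also Xu's, and
Appendix~C.6 of \cite{xu} observes that an initial uniform segment enlarges the
effective value of $D$. A confined walk is used there below the threshold, and
a forced climb is used for $s$ bounded away from $s_*$. What we add is that
these pieces, placed one after another, already force the sharp delay. The path
count for $F_t$ in Theorem~\ref{thm:profile} is essentially unchanged from
\cite{xu}, and Appendix~\ref{app:capacity} is the standard flow construction
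with Xu's completion step.

Exponential tilting, the cosine martingale, and its use as a density (a Doob
transform) are standard. Cube-root exponents for branching processes with
absorption go back to Kesten \cite{kesten}. Fang and Zeitouni \cite{fz} use the
same tilt for branching random walks. They also let the tree grow freely for
order $n^{1/3}$ generations to turn a small probability into an almost-sure
statement, which is the closest precedent for our bank. Xu notes that at
$s=s_*$ the plateau lemma can alternatively be deduced from a theorem of Mallein
\cite{mallein} on branching random walks. Our argument needs no branching
process, second moment, or small-deviation theorem.

Lemma~\ref{lem:convex} is a polynomial form of the fact that a series of
exponential stages is a mixture of series with ordered rates
\cite{cumani}; see \cite{bhst} for geometric stages. We add its application to
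the truncated recursion \eqref{eq:v}.

\section{Proofs for the SAT walk}\label{app:sat}
\subsection{A change of measure and a martingale}\label{app:tilt}
Suppose that after each word, $r$ of the $k$ possible next symbols are marked
\emph{down} and the others \emph{up}. The marking may depend on the word. Let
$S_t$ be the number of up symbols minus the number of down symbols among the
first $t$.

Let $Q$ be the law that, at each step, picks a mark by a fair coin and then a
uniform symbol with that mark. Under $Q$, the process $S_t$ is a simple
symmetric random walk. Each down symbol has conditional probability
$1/(2r)=k^{-s_*}\lambda^{-1}$, and each up symbol has conditional probability
$1/(2(k-r))=k^{-s_*}\lambda$. Hence, for a word $w$ of length $t$ and any $s$,
\begin{equation}\label{eq:tilt}
 P[w]^s=k^{-\delta t}\lambda^{-S_t}\,Q[w].
\end{equation}

Since $\cos(y+\theta)+\cos(y-\theta)=2\cos y\cos\theta$, the process
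\[
 M_t=\frac{\cos(\theta S_t)}{\cos^t\theta}\qquad(0<\theta\le1)
\]
is a $Q$-martingale with $M_0=1$. For these $\theta$, integrating
$y\le\tan y\le2y$ gives $e^{-\theta^2}\le\cos\theta\le e^{-\theta^2/2}$.

For an integer $m\ge1$, let $\sigma_m$ be the first time that $|S_t|=m$. Take
$\theta=1/m$. Up to time $\sigma_m$ we have $\cos(\theta S_t)\ge\cos1>1/2$, so
$\E_QM_{\sigma_m\wedge T}=1$ yields
\begin{equation}\label{eq:strip}
 Q\{\sigma_m>T\}\le2e^{-T/(2m^2)}.
\end{equation}

\subsection{The upper bounds}\label{app:upper}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume $h\ge1$. After a live word, mark as down $r$ positions of the
selected clause whose literals are true under $x^*$. These literals are
currently false, so each of those flips moves toward $x^*$. After other words,
mark $1,\dots,r$ as down. While the walk runs, its distance to $x^*$ is then at
most $h+S_t$. Thus $\tau>T$ implies $S_t>-h$ for all $t\le T$.

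By \eqref{eq:tilt}, $\nu[w]\le Dk^{-\delta t}\lambda^{-S_t}Q[w]$. Summing over
the live words of length $T$ gives $\nu\{\tau>T\}\le D\lambda^hk^{-\delta T}$.

Next let $m\ge h$. If $\tau>T$, then either $\sigma_m\le T$ and $S_{\sigma_m}=m$,
or $\sigma_m>T$ and $S_T>-h$. In the first case sum the same inequality over the
prefixes of length $\sigma_m$, whose cylinders are disjoint. In the second, sum
over the prefixes of length $T$ and apply \eqref{eq:strip}. Since $\delta\ge0$,
\[
 \nu\{\tau>T\}\le D\lambda^{-m}+2D\lambda^he^{-T/(2m^2)}.
\]
For $T\ge h^3$, the choice $m=\lceil T^{1/3}\rceil$ gives the bound
$3D\lambda^he^{-cT^{1/3}}$ with $c=\min\{\log\lambda,1/8\}$. For $T<h^3$ this
bound exceeds one.

Consequently the tail is at most $e^{-cT^{1/3}/2}$ for $T\ge CL^3$, and at most
$k^{-\delta T/2}$ for $T\ge CL/\delta$. Summing over $T$ shows that $\E_\nu\tau$
is both $O(L^3)$ and $O(L/\delta)$.
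\end{proof}

\subsection{The source and the lower bounds}\label{app:source}
\paragraph{The formulas.}
The all-one assignment is a strong witness for $\Phi_n$. For any other
assignment, list $k$ variables of which $z\ge1$ are zero, with the zeros first.
The corresponding clause has $|r-z|<r$ true literals, so the witness is unique.

The distance $d$ to the witness is the number of zeros. A violated clause
consists of $r$ zeros followed by $k-r$ ones, so an assignment is unsatisfying
exactly when
\begin{equation}\label{eq:live}
 r\le d\le n-k+r.
\end{equation}
From now on the down symbols are always $1,\dots,r$. For every selector,
$d=h+S_t$ until termination. So $\tau$ is the time at which $h+S_t$ leaves the
interval \eqref{eq:live}, and it does not depend on the selector.

\paragraph{The confined walk.}
For an integer $m\ge2$, take $\theta=\pi/(2m)$. For a word $w$ of length $t$,
set $H_m[w]=M_tQ[w]$ if $|S_i|<m$ for all $i\le t$, and $H_m[w]=0$ otherwise.
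The martingale is positive when $|S_t|<m$ and zero when $|S_t|=m$, so
$\sum_aH_m[wa]=H_m[w]$. Thus $H_m$ is a probability law on tapes under which
$|S_t|<m$ forever. By \eqref{eq:tilt} and
$M_t\le e^{\theta^2t}\le e^{3t/m^2}$,
\begin{equation}\label{eq:hold}
 \frac{H_m[w]}{P[w]^s}\le\lambda^me^{\kappa t},
 \qquad\text{where }\kappa=\delta\log k+\frac3{m^2}.
\end{equation}

Fix an odd integer $B=B(k,r)$ with $k^{(1-s_1)B}\ge2e\lambda$. (The parity and
the factor two matter only in Appendix~\ref{app:refine}.)

\begin{lemma}[Climb, bank, hold]\label{lem:source}
Let $0<s\le s_1$, $m\ge2$, and $u=\lfloor\log_kD\rfloor$. Put
$T=\lfloor m/\kappa\rfloor$ if $\kappa>0$, and $T=\infty$ otherwise.
Concatenate, independently, $u$ copies of the symbol $k$, then $Bm$ uniform
symbols, then the first $T$ symbols of a tape with law $H_m$. If $T<\infty$,
continue with uniform symbols. This source lies in $\Qc_{s,D}$, and almost
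surely $|S_t-u|\le(B+1)m$ throughout its second and third phases.
\end{lemma}

\begin{proof}
Ratios of independent segments multiply. A fixed symbol contributes $k^s\le k$,
and a uniform symbol contributes $k^{s-1}\le1$. So the ratio is at most $D$
during the climb, and it decreases during the bank to at most
$D(e\lambda)^{-m}$. By \eqref{eq:hold}, each initial part of the hold contributes
at most $(e\lambda)^m$. Later symbols only lower the ratio. Finally, the bank
moves $S_t$ by at most $Bm$ and the hold by less than $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Since $\delta<0$, some $m\ge2$ has $\kappa\le0$. Put $g=(B+1)m$, $h=r+g$, and
$n=2g+k+1$, so that \eqref{eq:live} is the interval $[r,r+2g+1]$. With $D=1$,
the source of Lemma~\ref{lem:source} keeps $|S_t|\le g$ forever.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Put $u=\lfloor\log_kD\rfloor$, $g=h-r+u$, and $n=2g+k+1$. Since $h\ge r$, we
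have $g+1\asymp L$, so $n=O(L)$. Start from an assignment with $h$ zeros. The
climb takes the distance from $h$ to $r+g$ inside the interval $[r,r+2g+1]$.
After that the walk survives as long as $|S_t-u|\le g$. Let
$m=\lfloor g/(B+1)\rfloor$.

If $m\ge2$ and $s\le s_1$, then $m\asymp L$, and Lemma~\ref{lem:source} forces
\[
 \tau\ge T+1>\frac m{\delta\log k+3/m^2}\asymp\Psi_s(m)\asymp\Psi_s(L).
\]
Otherwise $L=O(1)$ or $\delta>s_1-s_*$, and in both cases $\Psi_s(L)=O(L)$. The
climb followed by uniform symbols is then enough: it is admissible and forces
$\tau\ge g+1\asymp L$.
\end{proof}

\subsection{The two refinements}\label{app:refine}
\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
The walk may now start near the upper end of \eqref{eq:live}, so the bank must
not rise far. Put $h_0=k+3B+2$ and $m=\lfloor(h-r-B)/(B+1)\rfloor$. Then $m\ge2$
and $m\asymp h$. In Lemma~\ref{lem:source} with $D=1$, replace the bank by $m+1$
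independent blocks of length $B$. The first is uniform. Each of the others is
uniform conditioned on containing more down than up symbols.

The conditioning event has probability at least $1/2$, because $B$ is odd and
$r>k/2$. So an initial part of a conditioned block contributes at most $2$ to
the ratio, and a whole one at most $2k^{(s-1)B}\le1/(e\lambda)$. The first block
contributes at most $1/2$. The ratio therefore stays at most one during the bank
and ends below $(e\lambda)^{-m}$, which pays for the hold as before.

Each conditioned block lowers $S_t$, so $S_t\le2B$ during the bank and
$S_t\le B-m$ at its end. Hence, until the hold ends,
\[
 r-h\le-B-(B+1)m\le S_t\le2B\le n-k+r-h.
\]
By \eqref{eq:live}, $\tau>m/\kappa\asymp\Psi_s(h)$.

For $h=\lfloor n/2\rfloor$ and $s=s_*$, this bound and
Theorem~\ref{thm:main}(i) give the order $n^3$. Under $P$,
Theorem~\ref{thm:main}(i) with $s=D=1$ gives $\E_P\tau=O(n)$, and leaving
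\eqref{eq:live} takes at least $cn$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Here $\tau>T$ means $0\le S_t\le N-2$ for all $t\le T$. Write $A$ for the worst
survival probability and $X=T^{1/3}+\delta T+T/N^2\ge1$.

\emph{Upper bound.} Theorem~\ref{thm:main}(i) gives $A\le Ce^{-cT^{1/3}}$ and
$A\le Ck^{-\delta T}$. By \eqref{eq:tilt} and \eqref{eq:strip},
$A\le Q\{\tau>T\}\le2e^{-T/(2N^2)}$. The geometric mean of these three bounds is
at most $Ce^{-cX}$. Also $A\le Q\{\tau>T\}\le1/2$, so we can drop $C$ by lowering
$c$.

\emph{Lower bound.} If $N=3$ or $s>s_1$, then $X\ge cT$. The tape that
alternates $k$ and $1$ survives, so $A\ge P\{\tau>T\}\ge k^{-T}\ge e^{-CX}$.
Otherwise put $m=\min\{\lfloor N/2\rfloor,1+\lceil T^{1/3}\rceil\}\ge2$. Let
$\mu$ emit $m-1$ copies of $k$, then $T$ symbols from $H_m$, then uniform
symbols. It keeps $0\le S_t\le2m-2\le N-2$ through time $T$. By \eqref{eq:hold}
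its ratio is at most $R=(k\lambda)^me^{\kappa T}\le e^{CX}$. Put
$p=(1-k^{s_1-1})/R$. On nonempty words, the mixture $p\mu+(1-p)P$ has ratio at
most $pR+k^{s-1}\le1$. So it lies in $\Qc_{s,1}$, and $A\ge p\ge e^{-CX}$.

\emph{Covers of one length.} Let $s=s_*$ and $t\le T\le N-2$. Every live word
has live extensions of all lengths, so $F_t$ is the sum of $P[w]^{s_*}$ over the
live words of length $t$. The constraint $S_i\le N-2$ is automatic for them. By
the ballot theorem \cite[Section~III.1]{feller}, a fraction $y/(t+1)$ of the
$(t+1)$-step paths from $0$ to $y\ge1$ are positive after time zero. Deleting
the first step of these paths and using \eqref{eq:tilt},
\[
 F_t=\E_Q\Bigl[\lambda^{-S_t};\ \min_{i\le t}S_i\ge0\Bigr]
 =\frac2{t+1}\sum_{y\ge1}y\lambda^{1-y}\,Q\{S_{t+1}=y\}
 \asymp(t+1)^{-3/2}.
\]
The last step holds because $Q\{S_{t+1}=y\}=O((t+1)^{-1/2})$, and this order is
attained at $y=1$ or $y=2$. For $t>T$ we have
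$F_t=k^{(1-s_*)(t-T)}F_T\ge F_T$.
\end{proof}

\section{Proof of the capacity identity}\label{app:capacity}
\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Summing the source bound over a cover gives $\nu(E)\le\min\{1,D\Cc_s(E)\}$. For
the converse, let $K(w)$ be the infimum cost of covering $E\cap[w]$ by words
that begin with $w$. Then $K(\varnothing)=\Cc_s(E)$, $K(w)=0$ if $[w]$ misses
$E$, and
\begin{equation}\label{eq:K}
 K(w)=\min\Bigl\{P[w]^s,\sum_aK(wa)\Bigr\}.
\end{equation}
We build measures $f$ and $\nu$ of total masses $\min\{1,D\Cc_s(E)\}$ and $1$
from the root down, maintaining
\[
 f[w]\le DK(w),\qquad f[w]\le\nu[w]\le DP[w]^s.
\]
By \eqref{eq:K}, $f[w]$ can be split among the children with
$f[wa]\le DK(wa)\le DP[wa]^s$. Then $\nu[w]$ can be split as required, because
$\sum_af[wa]\le\nu[w]\le\sum_aDP[wa]^s$. The complement of $E$ is a countable
union of cylinders, each of $f$-mass zero. Hence
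$\nu(E)\ge f(E)=\min\{1,D\Cc_s(E)\}$.

If $[w]\subseteq E$, then $K(w)=P[w]^s$ by subadditivity of $y\mapsto y^s$. So
when $E$ is determined by $T$ symbols, \eqref{eq:K} produces an optimal cover
within depth $T$. Finally, if $E_T\downarrow E$, compactness shows that each
finite cover of $E$ covers some $E_T$. Thus $\Cc_s(E_T)\downarrow\Cc_s(E)$.
\end{proof}

\section{Proofs for scheduling}\label{app:sched}
For $I\subseteq[n]$ put $p_I(x)=\prod_{i\in I}(1+x/w_i)$, and for $1\le j\le n+1$
put $q_j=p_{\{1,\dots,j-1\}}$. For every $i\notin I$,
\begin{equation}\label{eq:step}
 (W-w_i)\,p_I+w_i\,p_{I\cup\{i\}}=(W+x)\,p_I.
\end{equation}

\begin{lemma}\label{lem:convex}
Each $p_I$ is a convex combination of $q_1,\dots,q_{|I|+1}$.
\end{lemma}

\begin{proof}
We have $p_\varnothing=q_1$. For nonempty $I$, let $i=\max I$. By induction,
$p_{I\setminus\{i\}}$ is a convex combination of the $q_j$ with $j\le|I|\le i$.
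For these $j$ we have $w_j\le w_i$ and
\[
 \Bigl(1+\frac x{w_i}\Bigr)q_j
 =\Bigl(1-\frac{w_j}{w_i}\Bigr)q_j+\frac{w_j}{w_i}\,q_{j+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:priority}]
The $q_j$ form a basis of the polynomials of degree at most $n$. Define linear
functionals by $\ell_t(q_j)=v_t(j)$. By \eqref{eq:step}, the recursion
\eqref{eq:v} reads
\[
 \ell_{t+1}(q_j)=\min\{1,\ell_t((W+x)q_j)\}\qquad(j\le n).
\]
Let $I\ne[n]$. Averaging with the weights of Lemma~\ref{lem:convex} gives
$\ell_0(p_I)=1$ and, for every $i\notin I$,
\begin{equation}\label{eq:sub}
 \ell_{t+1}(p_I)\le\min\{1,\ell_t((W+x)p_I)\}
 =\min\{1,(W-w_i)\ell_t(p_I)+w_i\ell_t(p_{I\cup\{i\}})\}.
\end{equation}
Also $\ell_t(p_{[n]})=0$.

Fix a selector, and let $I(z)$ be the set of tasks completed after the word $z$.
With $K$ as in \eqref{eq:K} for $E=\{\tau>T\}$, put $V(z)=K(z)/P[z]^s$. Then
$V=0$ on terminated words, $V=1$ on live words of length $T$, and
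$V(z)=\min\{1,\sum_a\pi(a)^sV(za)\}$. Backward induction with \eqref{eq:sub}
gives $V(z)\ge\ell_{T-|z|}(p_{I(z)})$ for $|z|\le T$. At the root this says
$\Cc_s(E)\ge v_T(1)$. For the sorted order the recursion for $V$ is
\eqref{eq:v}, so equality holds. Theorem~\ref{thm:capacity} now gives the first
assertion.

For the power sums, define $W$, $w_i$, and $p_I$ with $\alpha$ in place of $s$.
Identity \eqref{eq:step} needs no ordering of the weights. Let $G_T$ be the sum
of $P[z]^\alpha p_{I(z)}$ over the live words of length $T$. Then $G_0=1$,
$\deg G_T<n$, and $G_{T+1}\equiv(W+x)G_T$ modulo $p_{[n]}$. So for every
selector, $G_T$ is the remainder of $(W+x)^T$ on division by $p_{[n]}$. This
determines $\widetilde Z_T(\alpha)=G_T(0)$, and with it
$Z_{T+1}(\alpha)=W\widetilde Z_T(\alpha)$ and $P\{\tau>T\}=\widetilde Z_T(1)$.
\end{proof}

\section*{AI methodology statement}
The arguments and the text were produced by Claude (Anthropic), starting from
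\cite{xu}. The proofs have not been formally verified or independently refereed.

\end{document}
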